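# The Qubit–Qutrit Separability Probability and the Inertia of Random Partial Transposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1998, Życzkowski, Horodecki, Sanpera and Lewenstein asked for the probability that a random bipartite quantum state is separable. For two qubits with the Hilbert–Schmidt measure the answer is now known to be $8/33$. For a qubit and a qutrit, the value $27/1000$ has been conjectured from extensive numerics. We prove that the correct value is $1687/62491$. More generally, we compute the law of the number of negative eigenvalues of the partial transpose for a qubit coupled to a $d$-level system. The result holds for every $d$, every environment dimension $K\geq d$, and every strength of depolarizing noise on the qubit. Without noise, the probability of a positive partial transpose is the fraction of standard Young tableaux of shape $d\times(2K-d)$ whose first row never leads the last by more than $K-d$ boxes. The proof combines the spherical transform for the action $x\mapsto gxg^*$ with sign-twisted power functions that record the inertia.

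**Keywords:** separability probability; partial transpose; spherical transform; truncated unitary matrices; Young tableaux.

**MSC:** 15B52, 81P42, 05E10

## I. Introduction

The question of how many quantum states are entangled goes back to Życzkowski, Horodecki, Sanpera and Lewenstein [1]. It is usually posed for the induced measures [2], which arise by tracing out an environment from a uniformly distributed pure state. They include the flat, or Hilbert–Schmidt, measure. Every separable state has a positive partial transpose (PPT) [3]. The converse holds in the dimensions $2\times2$ and $2\times3$, and in no larger ones [4].

In large dimensions, volume estimates and thresholds are available [5–7]. Exact values have been much harder to obtain. For two qubits, Slater and Dunkl conjectured the Hilbert–Schmidt probability $8/33$ and a formula for the induced measures [8]. Lovas and Andai [9] proved the value $29/64$ for real states by reducing the problem to a random contraction, and Slater [10] pursued their approach for complex states. Huong and Khoi [11] proved the value $8/33$ with Duistermaat–Heckman measures.

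For a qubit and a qutrit, simulations give approximately $0.0270$ [12, 13]. Slater [13] conjectured that the exact value is $27/1000$, and proposed $16/12375$ for the PPT probability in dimension $2\times4$. We are not aware of an earlier exact evaluation in any dimension $2\times d$ with $d\geq3$.

The present work solves the PPT problem for all $d$ and all induced measures. In particular, the Hilbert–Schmidt separability probability of a qubit and a qutrit is
$$\frac{1687}{62491}=0.0269958\ldots$$
The conjectured value is therefore false, although it is off by only $4\times10^{-6}$. We obtain this number as one coefficient of the generating function of the number of negative eigenvalues of the partial transpose.

Our approach rests on Kieburg's harmonic analysis of products $gxg^*$ with Hermitian $x$ [14], which extends the theory for positive matrices [15]. We use two features of it. First, the spherical transform turns the action of a truncated unitary matrix into a scalar Mellin convolution, without any restriction on the dimensions. This allows us to treat singular states as well. Second, the determinantal structure survives for indefinite matrices if each power $|u|^s$ is taken in two copies, $\operatorname{sign}(u)^L|u|^s$ with $L=0,1$. We carry this idea over to a two-matrix integral of Kieburg, Kuijlaars and Stivigny [16], where it counts the negative eigenvalues of a difference. The partial transpose can be reduced to such a difference.

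Section II contains the notation and this reduction. In Section III, we compute the inertia of $y-ZxZ^*$ for fixed $x,y$ and a truncated unitary matrix $Z$. The main results are stated in Section IV, and open problems are discussed in Section V. The longer proofs are given in the appendices.

## II. Preliminaries

Throughout, $2\leq d\leq K$ are integers, and the indices $i,j$ run over $0,\ldots,d-1$. We identify vectors with diagonal matrices, write $\Delta(x)=\prod_{i<j}(x_j-x_i)$, and call $x$ non-degenerate if $\Delta(x)\neq0$. The number of negative eigenvalues of a Hermitian matrix $H$ is $n_-(H)$. We write $u_+=\max\{u,0\}$, and $dU$ is the normalized Haar measure.

**Definition II.1 (Induced States and Their Inertia).** Let $G_1,G_2$ be independent $d\times K$ matrices with independent standard complex Gaussian entries. Set $A=G_1G_1^*$, $B=G_1G_2^*$ and $C=G_2G_2^*$. The induced state on $\mathbb C^2\otimes\mathbb C^d$, its partial transpose, and its marginal on $\mathbb C^d$ are
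$$\rho=\frac1\tau\begin{pmatrix}A&B\\B^*&C\end{pmatrix},\qquad \rho^\Gamma=\frac1\tau\begin{pmatrix}A&B^*\\B&C\end{pmatrix},\qquad \sigma=\frac{A+C}{\tau},$$
where $\tau=\operatorname{tr}(A+C)$. For $h\geq0$ we define
$$N_h=n_-\big(\rho^\Gamma+h\,\mathbb 1_2\otimes\sigma\big),\qquad P_{d,K}=\mathbb P(N_0=0).\tag{1}$$

Thus $P_{d,K}$ is the PPT probability. For $d=2,3$ it is the separability probability. The choice $K=2d$ gives the Hilbert–Schmidt measure [2]. The assumption $K\geq d$ does not restrict the PPT problem. For $K<d$, the rank of $\rho$ is almost surely smaller than that of $\sigma$, which rules out a positive partial transpose [17].

The parameter $h$ describes noise. Depolarizing the qubit with probability $p<1$ produces a state proportional to $\rho+h\,\mathbb 1_2\otimes\sigma$, with $h=p/(2-2p)$. Hence $N_h$ counts the negative eigenvalues of the partial transpose of the noisy state.

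Let $Z$ be a $d\times d$ corner of a Haar distributed matrix in $\mathrm U(K)$. Its law is invariant under left and right multiplication by $\mathrm U(d)$. The following reduction follows the idea of Lovas and Andai [9].

**Proposition II.2 (Reduction to a Congruence).** Let $a\in(0,1)^d$ be independent of $Z$, with density proportional to
$$\Delta(a)^2\prod_i\big[a_i(1-a_i)\big]^{K-d}.\tag{2}$$
Then $N_h$ has the same law as $n_-(y-ZxZ^*)$, where $x_i=X(a_i)$, $y_i=Y(a_i)$ and
$$X(a)=\frac{a}{1+h-a},\qquad Y(a)=\frac{a+h}{1-a}.\tag{3}$$

*Proof.* Choose an invertible matrix $g$, depending only on $(A,C)$, such that $gCg^*=a$ is diagonal and $gAg^*=1-a$. The entries of $a$ are the eigenvalues of $(A+C)^{-1}C$. They follow the Jacobi density (2), see [18, Sec. 3.6].

The matrices $V_1=(1-a)^{-1/2}gG_1$ and $V_2=a^{-1/2}gG_2$ have orthonormal rows. Multiplying $G_1$ and $G_2$ from the right by two arbitrary unitary matrices preserves their joint law and fixes $(A,C)$. Therefore $V_1$ and $V_2$ are uniformly distributed and independent of each other and of $a$. So we may take $Z=V_1V_2^*$.

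After the congruence by $\mathbb 1_2\otimes g$, the matrix in (1) is a positive multiple of
$$\begin{pmatrix}1+h-a&a^{1/2}Z^*(1-a)^{1/2}\\(1-a)^{1/2}Za^{1/2}&a+h\end{pmatrix}.$$
The upper left block is positive definite, and its Schur complement is $(1-a)^{1/2}(y-ZxZ^*)(1-a)^{1/2}$. Sylvester's law of inertia gives the claim. ∎

## III. Spherical Transforms and Signs

For a positive definite matrix with eigenvalues $x$, the spherical function is
$$\Psi(s;x)=\Big(\prod_j j!\Big)\frac{\det[x_i^{s_j}]}{\Delta(x)\Delta(s)}.$$
We need the following consequence of [14, Theorem III.3, Proposition III.4 and Example III.7]. For all $K\geq d$ and all distinct $s_j\geq0$,
$$\mathbb E\,\Psi(s;ZxZ^*)=\Psi(s;x)\prod_j\frac{(K-1-j)!\;\Gamma(s_j+1)}{(d-1-j)!\;\Gamma(s_j+K-d+1)}.\tag{4}$$
Up to a constant, the Gamma quotient is the moment $\int t^{s_j}\omega(dt)$ of the following probability measure on $[0,1]$:
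$$\omega(dt)=\begin{cases}(K-d)(1-t)^{K-d-1}dt,&K>d,\\ \delta_1(dt),&K=d.\end{cases}$$
Identity (4) extends from powers to more general functions.

**Proposition III.1 (Factorization for Determinants).** Let $x$ be positive and non-degenerate, and let $w$ be the eigenvalues of $ZxZ^*$. Suppose that $F_0,\ldots,F_{d-1}\in C^{d-2}(\mathbb R)$ have locally Lipschitz derivatives of order $d-2$. Then
$$\mathbb E\,\frac{\det[F_j(w_i)]}{\Delta(w)}=c_{d,K}\,\frac{\det\big[\int F_j(tx_i)\,\omega(dt)\big]}{\Delta(x)},\tag{5}$$
where $c_{d,K}>0$ depends only on $d$ and $K$.

This is proven in Appendix A.1. To record the inertia, we combine the two sign copies of the power $u^{d-1}$. For $\zeta\in\mathbb C$, let
$$f_\zeta(u)=\Big(\frac{1+\zeta}2+\frac{1-\zeta}2\operatorname{sign}u\Big)u^{d-1}=\begin{cases}u^{d-1},&u\geq0,\\ \zeta u^{d-1},&u<0.\end{cases}$$

**Theorem III.2 (Signed Group Integral).** There is a constant $c_d\neq0$ such that, for all $\zeta\in\mathbb C$ and all non-degenerate $y,w\in\mathbb R^d$,
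$$\int_{\mathrm U(d)}\zeta^{\,n_-(y-UwU^*)}\,dU=c_d\,\frac{\det[f_\zeta(y_j-w_i)]}{\Delta(y)\Delta(w)}.\tag{6}$$

The case $\zeta=0$ is contained in [16]. The proof in Appendix A.2 uses the additive spherical transform of ensembles of derivative type, an idea from Kuijlaars and Román [19].

As a function of $w$, the right-hand side of (6) has exactly the form required in Proposition III.1.

**Corollary III.3 (Inertia for Fixed Matrices).** For positive non-degenerate $x$ and $y$,
$$\mathbb E\,\zeta^{\,n_-(y-ZxZ^*)}=c_dc_{d,K}\frac{\det[\kappa_\zeta(x_i,y_j)]}{\Delta(x)\Delta(y)}=\frac{\det[\kappa_\zeta(x_i,y_j)]}{\det[\kappa_1(x_i,y_j)]},\tag{7}$$
where $\kappa_\zeta(u,v)=\int f_\zeta(v-tu)\,\omega(dt)$. The function $\kappa_1$ is a homogeneous polynomial of degree $d-1$. For $u,v>0$,
$$\kappa_\zeta(u,v)=\kappa_1(u,v)+(\zeta-1)(-1)^{d-1}\frac{(d-1)!(K-d)!}{(K-1)!}\,\frac{(u-v)_+^{K-1}}{u^{K-d}}.\tag{8}$$

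*Proof.* The law of $ZxZ^*$ is invariant under unitary conjugation, and its eigenvalues $w$ are almost surely non-degenerate (see Appendix A.1). We apply (6) conditionally on $w$, and then (5) with $F_j(w)=f_\zeta(y_j-w)$. This gives the first equality in (7). The second follows by comparing with $\zeta=1$.

The integrands of $\kappa_\zeta$ and $\kappa_1$ differ only for $t>v/u$. Equation (8) is the resulting Beta integral. For $K=d$ it is immediate. ∎

**Example III.4 (The Two-Qubit Separability Function).** Let $d=2$, $K=4$ and $x=y=(\varepsilon^2,1)$ with $0<\varepsilon<1$. Then $\kappa_1(u,v)=v-u/3$, and (7) gives
$$\mathbb P(ZxZ^*\leq x)=1-(1-\varepsilon^2)\Big(1-\frac{\varepsilon^2}3\Big)=\frac{\varepsilon^2(4-\varepsilon^2)}3.$$
This is the complex Lovas–Andai function found in [10]. Equation (7) with $\zeta=0$ is its counterpart for all $d$ and $K$.

## IV. Partial Transposes of Random Qubit–Qudit States

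### A. The Law of the Inertia

It remains to average over $a$. The two Vandermonde determinants in (7) cancel the factor $\Delta(a)^2$ in (2). What is left is a coefficient of a Fredholm determinant. By (8), the operator is a Volterra operator plus an operator of rank $d$, so the coefficient can be evaluated explicitly.

For $k=(k_0,\ldots,k_{d-1})\in\mathbb N_0^d$, we write $|k|=\sum_ik_i$ and let $z(k)$ be the number of vanishing entries. We define
$$m_i=K-d+i+Kk_i,\qquad W_h(k)=\det\left[\frac{(1+h-hk_i)_+^{\,m_i-j}}{(m_i-j)!}\right]_{i,j=0}^{d-1},\tag{9}$$
where entries with $m_i<j$ are zero. Since $m!/(m-j)!$ is a monic polynomial of degree $j$ in $m$, we have
$$W_0(k)=\frac{\Delta(m)}{\prod_i m_i!}.\tag{10}$$
For $\mathbf 1=(1,\ldots,1)$, the value $W_h(\mathbf 1)=W_0(\mathbf 1)$ is positive and independent of $h$.

**Theorem IV.1 (Generating Function of the Inertia).** For all $2\leq d\leq K$, $h\geq0$ and $\zeta\in\mathbb C$,
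$$\mathbb E\,\zeta^{N_h}=\sum_{k\in\mathbb N_0^d,\ |k|=d}(1-\zeta)^{z(k)}\,\frac{W_h(k)}{W_0(\mathbf 1)}.\tag{11}$$
In particular, the PPT probability is the rational number
$$P_{d,K}=\sum_{k\in\mathbb N_0^d,\ |k|=d}\ \prod_{i<j}\Big(1+K\frac{k_j-k_i}{j-i}\Big)\prod_i\frac{(2K-d+i)!}{(K-d+i+Kk_i)!}.\tag{12}$$

The proof is given in Appendix B.1. The polynomial (11) has degree at most $d-1$, in agreement with the deterministic bound $N_0\leq d-1$ of Rana [20]. At $\zeta=0$, it gives the distribution function of the smallest noise level that makes the state PPT.

The signed sum (12) has a positive combinatorial form. We view a standard Young tableau as a sequence of partitions $\lambda$ that grows by one box at a time.

**Theorem IV.2 (PPT Probability and Young Tableaux).** Let $T_{d,K}$ be the number of standard Young tableaux with $d$ rows of length $2K-d$. Let $D_{d,K}$ be the number of these for which every intermediate partition satisfies $\lambda_1-\lambda_d\leq K-d$. Then
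$$P_{d,K}=\frac{D_{d,K}}{T_{d,K}}.$$

*Proof.* We use the reflection principle for the alcove $\mathcal A=\{\xi\in\mathbb Z^d:\xi_0<\cdots<\xi_{d-1}<\xi_0+K\}$, see [21, 22]. Consider paths of $n$ steps, each of which increases one coordinate by one. If $u,v\in\mathcal A$ and $n=\sum_i(v_i-u_i)$, the number of such paths from $u$ to $v$ inside $\mathcal A$ is
$$n!\sum_{l\in\mathbb Z^d,\ \sum_il_i=0}\det\left[\frac1{(v_i+Kl_i-u_j)!}\right],$$
where $1/r!=0$ for $r<0$.

In the coordinates $\xi_i=\lambda_{d-i}+i$, the tableaux counted by $D_{d,K}$ are these paths with $u_j=j$, $v_i=2K-d+i$ and $n=d(2K-d)$. Put $k_i=l_i+1$. If some $k_i$ is negative, then $v_i+Kl_i<0$ and the corresponding row vanishes. Hence $D_{d,K}=n!\sum_{|k|=d}W_0(k)$. The Frobenius formula gives $T_{d,K}=n!\,W_0(\mathbf 1)$. The claim now follows from (11) with $h=\zeta=0$. ∎

**Remark IV.3 (A Ratio of Degrees).** The number $T_{d,K}$ is the degree of the Grassmannian $\mathrm{Gr}(d,2K)$. The sum for $D_{d,K}$ is the formula of Ravi, Rosenthal and Wang [23] for the degree of the space of rational curves of degree $d$ in $\mathrm{Gr}(d,K)$, in its generalized Plücker embedding. The PPT probability is thus the ratio of the degrees of two varieties of the same dimension.

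### B. Separability Probabilities

**Corollary IV.4 (Qubit and Qutrit).** A Hilbert–Schmidt random state on $\mathbb C^2\otimes\mathbb C^3$ is separable with probability
$$P_{3,6}=\frac{1687}{62491}.$$
Moreover,
$$\mathbb P(N_0=1)=\frac{1001493}{1062347},\qquad\mathbb P(N_0=2)=\frac{225}{7429}.$$

*Proof.* For $d=3$ and $K=6$, Eq. (10) gives the following ten terms.

| $k$ | $m$ | $W_0(k)/W_0(\mathbf 1)$ |
|---|---|---|
| $(1,1,1)$ | $(9,10,11)$ | $1$ |
| $(2,1,0)$ | $(15,10,5)$ | $-150/13$ |
| $(2,0,1)$ | $(15,4,11)$ | $84/13$ |
| $(1,2,0)$ | $(9,16,5)$ | $231/26$ |
| $(0,2,1)$ | $(3,16,11)$ | $-30/11$ |
| $(1,0,2)$ | $(9,4,17)$ | $-75/17$ |
| $(0,1,2)$ | $(3,10,17)$ | $1029/442$ |
| $(3,0,0)$ | $(21,4,5)$ | $12/247$ |
| $(0,3,0)$ | $(3,22,5)$ | $-3/143$ |
| $(0,0,3)$ | $(3,4,23)$ | $150/55913$ |

Grouping them by $z(k)$, we obtain
$$\mathbb E\,\zeta^{N_0}=1-\frac{2439}{2431}(1-\zeta)+\frac{225}{7429}(1-\zeta)^2.$$
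The three probabilities are the coefficients of this polynomial. Separability is equivalent to $N_0=0$ by [3, 4]. ∎

In terms of tableaux, $P_{3,6}=11184810/414315330$. For the singular induced states of rank four and five, the separability probabilities are $P_{3,4}=1/6006$ and $P_{3,5}=41/8398$. In dimension $2\times4$, the Hilbert–Schmidt PPT probability is $P_{4,8}\approx1.29250\times10^{-3}$. It also differs from the conjectured value, which is $16/12375\approx1.29293\times10^{-3}$.

**Example IV.5 (Two Qubits).** For $d=2$, the sum (12) has three terms and equals
$$P_{2,K}=1-2(2K^2-2K+1)\frac{(2K-2)!\,(2K-1)!}{(K-1)!\,(3K-1)!}.$$
By the duplication formula, this is the expression conjectured by Slater and Dunkl [8]. The cases $K=3,4,5$ give $1/14$, $8/33$ and $61/143$. With noise $0\leq h\leq1$, the Hilbert–Schmidt separability probability becomes
$$\mathbb P(N_h=0)=1-\frac53(1+h)^3(1-h)^9+(1+h)^2(1-h)^{10}-\frac1{11}(1+h)(1-h)^{11}.$$

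Finally, the exact formula shows how fast a large environment makes the partial transpose positive.

**Corollary IV.6 (Large Environment).** For fixed $d\geq2$ and $K\to\infty$,
$$1-P_{d,K}=\frac{\sqrt3\;K^{2d-3}}{4^{d-2}(d-1)!(d-2)!}\Big(\frac{16}{27}\Big)^K\big(1+O(K^{-1})\big).$$

This is proven in Appendix B.2. The exponential rate does not depend on $d$.

## V. Conclusions

We have determined the law of the inertia of the partial transpose for the induced qubit–qudit states with $K\geq d$. This answers the question of [1], for the induced measures, in both dimensions where the PPT criterion characterizes separability.

The qubit is essential for our argument. Its partial transposition only exchanges two blocks, which leads to the single congruence $x\mapsto ZxZ^*$. Two qutrits are therefore not covered. Neither are real states, whose spherical functions are not determinantal, nor the Bures measure, for which the reduction of Section II is not available. For $d\geq4$, our formula is only an upper bound on the separability probability.

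Theorem IV.2 raises two further problems. One is to find a geometric proof of the ratio of degrees in Remark IV.3. The other is to extract from the tableau model the limit of $d^{-2}\log P_{d,2d}$ and the scaling window around the PPT threshold of [7].

## Appendix A: Proofs of Sec. III

### 1. Proof of Proposition III.1

The eigenvalues $w$ lie in $I=[0,\max_ix_i]$. Their discriminant is a real-analytic function on the connected group $\mathrm U(K)$ and does not vanish at the identity. Hence $w$ is almost surely non-degenerate.

For monomials $F_j(u)=u^{s_j}$ with distinct exponents, Eq. (5) is Eq. (4), because
$$\int t^s\,\omega(dt)=\frac{(K-d)!\,\Gamma(s+1)}{\Gamma(s+K-d+1)}.$$
If two exponents coincide, both sides vanish. By multilinearity, (5) holds for all polynomials.

For general $F_j$, we first mollify and then apply the Weierstrass theorem in $C^{d-1}(I)$. This gives polynomials that converge uniformly to $F_j$ on $I$ and whose derivatives up to order $d-1$ stay bounded. The quotient $\det[F_j(w_i)]/\Delta(w)$ is the determinant of the divided differences $F_j[w_0,\ldots,w_i]$. It is therefore uniformly bounded along the approximation. Dominated convergence proves (5). ∎

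### 2. Proof of Theorem III.2

In this proof, $c$ denotes non-zero constants that depend only on $d$. For a function $f$ and a Hermitian matrix $H$ with eigenvalues $\lambda$, set
$$\mathcal F_f(H)=\frac{\det[f^{(j)}(\lambda_i)]}{\Delta(\lambda)}.$$

We begin with $f\in C_c^\infty(\mathbb R)$ and write $f(u)=\int\hat f(s)e^{\mathrm isu}ds$. The Harish-Chandra–Itzykson–Zuber formula [24] states that
$$E_s(H):=\int_{\mathrm U(d)}e^{\mathrm i\operatorname{tr}(sUHU^*)}dU=c\,\frac{\det[e^{\mathrm is_j\lambda_i}]}{\Delta(s)\Delta(\lambda)}.$$
Andréief's identity therefore yields
$$\mathcal F_f(H)=c\int_{\mathbb R^d}E_s(H)\,\Delta(s)^2\prod_j\hat f(s_j)\,ds.$$
The invariance of the Haar measure gives $\int E_s(H-UwU^*)\,dU=E_s(H)E_s(-w)$. The two denominators $\Delta(s)$ cancel the factor $\Delta(s)^2$, and a second application of Andréief's identity leads to
$$\int_{\mathrm U(d)}\mathcal F_f(H-UwU^*)\,dU=c\,\frac{\det[f(\lambda_j-w_i)]}{\Delta(\lambda)\Delta(w)}.\tag{A1}$$

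Next, we pass to $f=f_\zeta$. This function belongs to $C^{d-2}$, and its derivative of order $d-2$ is locally Lipschitz. For $u\neq0$ and $j\leq d-1$,
$$f_\zeta^{(j)}(u)=\frac{(d-1)!}{(d-1-j)!}\,u^{d-1-j}\,\zeta^{1_{\{u<0\}}}.$$
Thus $\mathcal F_{f_\zeta}(H)=c\,\zeta^{n_-(H)}$ for almost every $H$.

By mollifying and cutting off, we choose $f_r\in C_c^\infty(\mathbb R)$ that converge to $f_\zeta$ locally uniformly. Their derivatives up to order $d-1$ are locally uniformly bounded and converge pointwise away from zero. In eigenvalue coordinates, the Lebesgue measure on Hermitian matrices contains the factor $\Delta(\lambda)^2$. Hence $1/|\Delta(\lambda)|$ is locally integrable, and $\mathcal F_{f_r}\to\mathcal F_{f_\zeta}$ in $L^1_{\rm loc}$.

Averaging over translations by the compact orbit of $w$ is continuous in $L^1_{\rm loc}$. The right-hand side of (A1) converges pointwise. So, for each non-degenerate $w$, Eq. (6) holds for almost every $y$.

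It remains to show that both sides of (6) are continuous at every non-degenerate $y$. This is clear for the right-hand side, since $d\geq2$. For the left-hand side, it follows by dominated convergence once we know that $\det(y-UwU^*)\neq0$ for almost every $U$.

Since $y$ and $w$ are non-degenerate, we can relabel $w$ so that $y_j=w_i$ is possible only for $i=j$. A cyclic permutation matrix $U$ then gives a non-zero determinant. The determinant is real-analytic on the connected group $\mathrm U(d)$, so its zero set has measure zero. ∎

## Appendix B: Proofs of Sec. IV

### 1. Proof of Theorem IV.1

*a. Reduction to a scalar kernel.* For scalars $0<a<1+h$ and $0<b<1$, define
$$\mathcal K_\zeta(a,b)=\frac{(-1)^{d-1}\,a^{K-d}(1+h-a)^{d-1}(1-b)^{K-1}}{(d-1)!\,(K-d)!\,(1+h)^{K-1}}\;\kappa_\zeta\big(X(a),Y(b)\big).\tag{B1}$$
For the vectors $x$ and $y$ of Proposition II.2, Eq. (3) gives
$$\Delta(x)\Delta(y)=\frac{(1+h)^{d(d-1)}\,\Delta(a)^2}{\prod_i\big[(1+h-a_i)(1-a_i)\big]^{d-1}}.$$
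The density (2), divided by $\Delta(x)\Delta(y)$, is therefore proportional to
$$\prod_ia_i^{K-d}(1+h-a_i)^{d-1}(1-a_i)^{K-1}.$$
These are exactly the factors in (B1). Proposition II.2 and Eq. (7) now yield
$$\mathbb E\,\zeta^{N_h}=\frac{c}{d!}\int_{[0,1]^d}\det\big[\mathcal K_\zeta(a_i,a_j)\big]\,da,\tag{B2}$$
where $c$ does not depend on $\zeta$.

*b. Structure of the kernel.* We have
$$X(a)-Y(b)=\frac{(1+h)(a-b-h)}{(1+h-a)(1-b)}.$$
Inserting this into (8), we find
$$\mathcal K_\zeta=\mathcal K_1+(\zeta-1)\mathcal V,\qquad\mathcal V(a,b)=\frac{(a-b-h)_+^{K-1}}{(K-1)!}.\tag{B3}$$
Introduce the functions
$$\varphi_i(a)=\frac{a^{K-d+i}}{(K-d+i)!},\qquad\psi_j(b)=\frac{(1-b)^{K-1-j}}{(K-1-j)!},$$
and, for $n\geq0$, the $d\times d$ matrices
$$(M_n)_{ji}=\frac{(1+h-hn)_+^{\,K-d+i+Kn-j}}{(K-d+i+Kn-j)!},$$
with the same convention as in (9). Then $(M_0)_{ji}=\varphi_i^{(j)}(1+h)$. Moreover, $\det M_0=(1+h)^{d(K-d)}W_0(0)$, which is non-zero by (10).

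Since $\kappa_1$ is a polynomial of degree $d-1$, the kernel $\mathcal K_1$ is a polynomial in both variables. For fixed $b$, it lies in the span of $\varphi_0,\ldots,\varphi_{d-1}$. We determine its coefficients from the behaviour at $a=1+h$.

For $u>v>0$, the definition of $\kappa_0$ gives
$$0\leq\kappa_0(u,v)\leq v^{d-1}\,\omega([0,v/u])\leq(K-d)\frac{v^d}{u}.$$
By (B1), $\mathcal K_0(a,b)=O\big((1+h-a)^d\big)$ as $a\uparrow1+h$ with $b$ fixed. On the other hand, $\mathcal K_0=\mathcal K_1-\mathcal V$ is a polynomial in $a$ for $a>b+h$. Consequently,
$$\partial_a^j\mathcal K_1(1+h,b)=\partial_a^j\mathcal V(1+h,b)=\psi_j(b),\qquad j=0,\ldots,d-1.$$
Solving these $d$ linear equations, we obtain
$$\mathcal K_1(a,b)=\sum_{i,j}\varphi_i(a)\,(M_0^{-1})_{ij}\,\psi_j(b).\tag{B4}$$

*c. The Fredholm determinant.* We regard the kernels as operators on $L^2[0,1]$. The operator $\mathcal V$ is $K$-fold integration followed by a shift by $h$. Since $K\geq2$, it is a trace-class Volterra operator. Hence $\det(1+t\mathcal V)=1$ for all $t\in\mathbb C$, and the Neumann series of $(1+t\mathcal V)^{-1}$ converges.

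The operator $\mathcal K_\zeta$ is trace class and has a continuous kernel. By the Fredholm expansion, (B2) says that
$$\mathbb E\,\zeta^{N_h}=c\,[t^d]\det(1+t\mathcal K_\zeta),\tag{B5}$$
where $[t^d]$ extracts the coefficient of $t^d$.

For $n\geq1$, repeated use of the Beta integral gives
$$(\mathcal V^{n-1}\varphi_i)(a)=\frac{(a-(n-1)h)_+^{\,Kn-d+i}}{(Kn-d+i)!},\qquad\int_0^1\psi_j(a)\,(\mathcal V^{n-1}\varphi_i)(a)\,da=(M_n)_{ji}.$$
We factor out $1-t(1-\zeta)\mathcal V$ using (B3), and insert the finite-rank form (B4):
$$\begin{aligned}\det(1+t\mathcal K_\zeta)&=\det\Big(1+t\big(1-t(1-\zeta)\mathcal V\big)^{-1}\mathcal K_1\Big)\\&=\frac1{\det M_0}\det\Big(M_0+\sum_{n\geq1}t^n(1-\zeta)^{n-1}M_n\Big).\end{aligned}$$
The last determinant is multilinear in its columns. Taking column $i$ from $M_{k_i}$ produces $W_h(k)$, so that
$$\det(1+t\mathcal K_\zeta)=\frac1{\det M_0}\sum_{k\in\mathbb N_0^d}t^{|k|}\,(1-\zeta)^{\sum_i(k_i-1)_+}\,W_h(k).$$

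If $|k|=d$, then $\sum_i(k_i-1)_+=z(k)$. Hence (B5) proves (11) up to a factor that does not depend on $\zeta$. At $\zeta=1$, the left-hand side of (11) equals one, and only $k=\mathbf 1$ contributes on the right. This fixes the factor. Equation (12) follows from (10) by setting $h=\zeta=0$. ∎

### 2. Proof of Corollary IV.6

By Stirling's formula, the term of (12) with index $k$ is bounded by a power of $K$ times
$$\prod_i\Big(\frac4{(k_i+1)^{k_i+1}}\Big)^K.$$
Every $k\neq\mathbf 1$ with $|k|=d$ majorizes $(2,1,\ldots,1,0)$, and $(u+1)\log(u+1)$ is strictly convex. So the permutations of this vector have the rate $(16/27)^K$, and all other terms with $k\neq\mathbf 1$ are exponentially smaller.

Let $\pi_i=\prod_{l\neq i}(i-l)$, where $l$ runs over $0,\ldots,d-1$. The term with $k_i=0$, $k_j=2$ and all other entries equal to one is
$$2(-1)^dK^{2d-3}\,\frac{i-j}{\pi_i\pi_j}\;2^{i-d}\Big(\frac23\Big)^{j-d}\frac{(2K)!^2}{K!\,(3K)!}\,\big(1+O(K^{-1})\big).$$
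The binomial theorem gives $\sum_iu^i/\pi_i=(u-1)^{d-1}/(d-1)!$. Differentiating, we get
$$\sum_{i,j}\frac{(i-j)\,u^iv^j}{\pi_i\pi_j}=\frac{(v-u)\big[(u-1)(v-1)\big]^{d-2}}{(d-1)!\,(d-2)!}.$$
We insert $u=2$ and $v=2/3$, and use
$$\frac{(2K)!^2}{K!\,(3K)!}=\frac2{\sqrt3}\Big(\frac{16}{27}\Big)^K\big(1+O(K^{-1})\big).$$
Since $1-P_{d,K}$ is minus the sum of the terms with $k\neq\mathbf 1$, the claim follows. ∎
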